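# Learning to Price Many Products with Persuasion

Claude

*Autonomous unpublished manuscript*

## Abstract

A platform with many products chooses both a menu and what each buyer learns before purchasing. We determine how much data it needs when the buyer has unit demand and his values for the $m$ products are arbitrarily correlated. If the buyer knows his values, $2^{\Omega(m)}$ samples are known to be necessary. We show that persuasion removes this exponential barrier, and we locate the barrier that remains: the sample complexity of coming within $\varepsilon$ of the optimal revenue is
$$\exp\big((\log m)^{\Theta(1/\varepsilon)}\big)$$
for all small $\varepsilon\ge(\ln m)^{-1/3}$. The same expression gives the necessary and sufficient menu size. For unbounded values and zero costs, a menu whose size depends only on $m$ and $\varepsilon$ earns a $1-\varepsilon$ fraction of the optimum. The previous guarantee of this kind was $3/5$, and without persuasion no positive fraction is possible. Finally, the problem has no PTAS unless P = NP.

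## 1 Introduction

Online sellers often know better than their customers which product would suit them. A travel site can predict which hotel a visitor will enjoy, and it decides how much of that prediction to share. Bergemann, Heumann and Morris (2026) model such a seller as committing to a public menu and a signaling scheme. Balcan, Pagare and Singh (2026) ask how she can learn both from data. They show that $\widetilde O(1/\varepsilon^3)$ samples suffice, and they give an FPTAS.

In both works the buyer's taste is a single number. The platforms that motivate them carry large catalogs, and tastes for different products are correlated. This is the setting in which the classical theory is most pessimistic. Learning a near-optimal menu takes exponentially many samples (Dughmi, Han and Nisan, 2014), and with unbounded values no menu of bounded size earns a constant fraction of the optimum (Hart and Nisan, 2019).

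Cai, Li and Wu (2025) showed that a seller who controls information can earn $3/5$ of the optimum with two prices. It is not clear that the classical obstacles also disappear for near-optimal revenue. Persuasion raises the benchmark, lotteries remain useful, and the seller now has a signaling scheme to learn as well.

| Question | Buyer knows his values | With persuasion (this paper) |
|---|---|---|
| Samples for additive loss $\varepsilon$ | $2^{\Omega(m)}$ | $\exp((\log m)^{\Theta(1/\varepsilon)})$ |
| Menu size for additive loss $\varepsilon$ | $2^{\Omega(m)}$ | $\exp((\log m)^{\Theta(1/\varepsilon)})$ |
| Menu size for a $1-\varepsilon$ fraction, unbounded values | No finite bound | $\exp((\log m)^{\widetilde\Theta(1/\varepsilon)})$ |
| Computation for an explicit prior | Linear program | No PTAS unless P = NP |

*Figure 1: Summary of results, for small constant $\varepsilon$ and large $m$.*

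We make the following contributions.

1. We show that every design can be compressed, at a loss of $\varepsilon$, to one with quasi-polynomially many signals and menu options (Theorem 1). With zero costs, a multiplicative version holds for every distribution with finite mean (Theorem 2).
2. We give a learner that competes with all designs using quasi-polynomially many samples (Theorem 3).
3. We prove a lower bound that matches up to the constant in the second exponent (Theorem 4). In particular, no polynomial sample bound is possible. The bound holds even if only the menu must be learned and the signaling scheme is chosen with knowledge of the prior.
4. We show that the FPTAS for one product line does not extend to large catalogs (Theorem 5).

### 1.1 Related Work

Joint design of information and mechanisms goes back to Bergemann and Pesendorfer (2007), whose single-item auction problem has a PTAS (Cai, Li and Wu, 2024). Our model is the multi-product model of Cai, Li and Wu (2025), with production costs added. Besides the $3/5$ guarantee, they show that item pricing is optimal for two products and that lotteries can help with three. The closest work on learning is Balcan, Pagare and Singh (2026), whose linear-additive price discount we use. Our bounds concern the dependence on the catalog and do not improve theirs for a single product line.

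Without persuasion, polynomially many samples suffice for independent values (Gonczarowski and Weinberg, 2021). For correlated unit-demand values, Briest, Chawla, Kleinberg and Weinberg (2015) show that lotteries can be unboundedly better than item prices. Dughmi, Han and Nisan (2014) prove the exponential lower bounds in Figure 1, and a quasi-polynomial upper bound when all buyers rank the products in the same order. We borrow from them the grouping of options into price levels and the use of types supported on random sets.

Sparsifying a lottery by sampling is due to Althöfer (1994) and Lipton and Young (1994), and Cheng et al. (2015) apply it to signaling. Lemma 1 is a standard discounting argument (see Balcan, Blum, Hartline and Mansour, 2008). Our lower bound uses polynomials as in Shamir's (1979) secret sharing. The new ideas are to alternate sparsification with pooling from the top price down, and to build an instance that forces this alternation.

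## 2 Problem Setup and Preliminaries

There are $m\ge2$ products with known costs $c\in[0,1]^m$. The buyer's value vector $v\in[0,1]^m$ has an arbitrary distribution $F$. A *lottery* is a vector $x\in\mathbb R^m_{\ge0}$ with $\sum_i x_i\le1$, and we write $x(S)=\sum_{i\in S}x_i$. An *option* $(x,p)$ gives the buyer utility $\langle v,x\rangle-p$ and the seller $p-\langle c,x\rangle$.

A *design* consists of a menu $\mathcal M$ and a signaling scheme $\pi(\cdot\mid v)$. The menu is a compact set of options that contains the null option $(0,0)$. The buyer knows $F$ and the design, but not $v$. He observes $s\sim\pi(\cdot\mid v)$, forms the posterior mean $\mu_s=\mathbb E[v\mid s]$, and picks a best option $(x_s,p_s)$, breaking ties in the seller's favor. We write $Rev^*(F)$ for the supremum of the seller's expected payoff over all designs. A *learner* maps i.i.d. samples from $F$ to a design.

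Replacing $v$ by $v-c$ and $p$ by $p-\langle c,x\rangle$ changes no payoff. So for the additive upper bounds we assume zero costs and $v\in[-1,1]^m$. Deleting options with negative prices never lowers revenue, and options priced above $1$ are never bought. So we may also take prices in $[0,1]$.

**Lemma 1.** *Let all prices be at most $1$. Suppose signal $s$ recommends an option $(x_s,p_s)$ whose utility is within $g_s$ of the best in the menu. After all prices are multiplied by $1-\theta$, where $0<\theta<1$, the revenue is at least $\mathbb E[p_s-g_s/\theta]-\theta$.*

*Proof.* If the buyer takes the discounted version of $(x,p)$, then $\langle\mu_s,x-x_s\rangle\ge(1-\theta)(p-p_s)$. Hence $g_s\ge\theta(p_s-p)$, and he pays $(1-\theta)p\ge p_s-g_s/\theta-\theta$. ∎

The model covers quality ladders. Suppose there are $r$ product lines, and quality $q\in[\underline q,\overline q]\subseteq[0,1]$ in line $i$ has value $v_iq$ and non-decreasing cost $c_i(q)\in[0,1]$. Rounding qualities down to a grid of mesh $\xi$ lowers no margin and makes $g_s\le\xi$. By Lemma 1 the loss is at most $2\sqrt\xi$. Our additive upper bounds therefore apply with $m=O(r/\varepsilon^2)$. The case $r=1$ is the setting of Balcan, Pagare and Singh (2026).

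## 3 Menu Size with Persuasion

A *layered plan* consists of a signaling scheme, thresholds $0=\tau_0\le\dots\le\tau_L$, and, for each signal $s$, an option $(x_s,p_s)$ and a level $\ell(s)\in\{0,\dots,L\}$. Whenever $\ell(s)\ge1$, we require that:

- $\mu_s\in[-1,1]^m$ and $\tau_{\ell(s)}\le p_s\le1$;
- under $\mu_s$, the option $(x_s,p_s)$ is at least as good as the null option and as every $(x_{s'},p_{s'})$ with $1\le\ell(s')<\ell(s)$.

Call a lottery *$k$-uniform* if it is the average of $k$ vectors from $\{0,e_1,\dots,e_m\}$, with repetition allowed.

> **Algorithm 1: Top-Down Compression**
>
> **Input:** a layered plan and an accuracy $\xi\in(0,1]$.
>
> 1. For $\ell=L,\dots,1$:
>    - (a) Let $T_\ell$ be the set of posterior means of the new signals created at levels above $\ell$. Let $N_\ell$ be one more than the number of these signals, and set $k_\ell=\lceil2\xi^{-2}\ln(4N_\ell)\rceil$.
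>    - (b) For each $s$ of level $\ell$, choose a $k_\ell$-uniform lottery $\tilde x_s$ with $|\langle\nu,\tilde x_s-x_s\rangle|\le\xi$ for all $\nu\in T_\ell\cup\{\mu_s\}$. Round $p_s$ down to a multiple $\tilde p_s$ of $\xi$.
>    - (c) Replace $s$ by the new signal $(\ell,\tilde x_s,\tilde p_s)$.
> 2. Merge all signals of level $0$ into one.
> 3. For each new signal $(\ell,\tilde x,\tilde p)$, offer $\tilde x$ at price $\tilde p-4\ell\xi$, unless this price is negative.

**Theorem 1.** *For every $F$ and $\varepsilon\in(0,1/2]$, some design earns at least $Rev^*(F)-\varepsilon$ with a number of signals and options at most*
$$\min\Big\{\exp\big((\varepsilon^{-1}\log m)^{O(1/\varepsilon)}\big),\ (1/\varepsilon)^{O(m)}\Big\}.$$

**Theorem 2.** *Let costs be zero, and let $F$ be any distribution on $\mathbb R^m_{\ge0}$ with finite mean. For every $\varepsilon\in(0,1/2]$, some design earns at least $(1-\varepsilon)Rev^*(F)$ with a number of signals and options at most*
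$$\min\Big\{\exp\big((\varepsilon^{-1}\log m)^{O(\varepsilon^{-1}\log(1/\varepsilon))}\big),\ (1/\varepsilon)^{O(m)}\Big\}.$$

### 3.1 Key Ingredients in the Analysis

A sparse sample of a lottery preserves its value for $N$ given types if it has about $\log N$ entries. An informed buyer can have exponentially many types, so sampling does not help in the classical problem.

With persuasion, the seller can tell a buyer only which sparse option to buy. This pools his level into few posterior means. She is hurt only by deviations to cheaper levels, so each level needs to be accurate only for its own buyers and for the posteriors above it, which have already been pooled. Each level multiplies $\log N$ by about $\log m$, and $O(1/\varepsilon)$ levels suffice.

For unbounded values, we first mix the recipients of expensive signals with randomly chosen buyers. This caps prices at little cost. The proofs are in Appendix A.

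## 4 Sample Complexity with Value Samples

Consider a menu of $N$ options $(x_s,p_s)$, the first of which is null, and a scheme with signals $s\in[N]$. For a distribution $G$, define the *moments* $w_s=\mathbb E_G[\pi(s\mid v)]$ and $y_s=\mathbb E_G[\pi(s\mid v)\,v]$. Define the penalized revenue
$$\Phi_G(\mathcal M,\pi)=\sum_s w_sp_s-\frac2\varepsilon\sum_s\max_{s'}\big\{\langle y_s,x_{s'}-x_s\rangle-w_s(p_{s'}-p_s)\big\}.$$
An *affine rule* is a scheme that sends the smallest $s$ maximizing $\langle a_s,v\rangle+a_s^0$, for fixed coefficients $a_s,a_s^0$.

> **Algorithm 2: Penalized Empirical Revenue Maximization**
>
> **Input:** the empirical distribution $\widehat F$ of $n$ samples, a size $N$, and an accuracy $\varepsilon$.
>
> 1. Maximize $\Phi_{\widehat F}$ over menus of $N$ options with prices in $[0,1]$, and over schemes defined on the sample.
> 2. Replace the scheme by a mixture of affine rules with the same moments under $\widehat F$.
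> 3. Multiply all prices by $1-\varepsilon/2$.

**Theorem 3.** *Fix any design with at most $N$ options. With $n=O\big(N^2\varepsilon^{-4}(Nm\log N+\log(1/\delta))\big)$ samples, Algorithm 2 earns at least the revenue of that design minus $\varepsilon$, with probability $1-\delta$. Consequently,*
$$\exp\big((\varepsilon^{-1}\log m)^{O(1/\varepsilon)}\big)\cdot\log(2/\delta)$$
*samples suffice to earn $Rev^*(F)-\varepsilon$.*

Taking $N=m+1$ shows that polynomially many samples suffice to compete with item pricing. Against the unrestricted benchmark, the quasi-polynomial bound is necessary.

**Theorem 4.** *There are absolute constants $c_0,\varepsilon_0>0$ with the following property. Let $(\ln m)^{-1/3}\le\varepsilon\le\varepsilon_0$, and let a learner use at most $\exp((\ln m)^{c_0/\varepsilon})$ samples. Then there is a distribution $F$ on $[0,1]^m$, with zero costs, such that with probability at least $0.9$ the learner's menu earns less than $Rev^*(F)-\varepsilon$ under every signaling scheme.*

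**Corollary 1.** *For sufficiently small $\varepsilon\ge(\ln m)^{-1/3}$, the worst-case sample complexity (at confidence $1/2$) and the worst-case menu size for additive loss $\varepsilon$ are both $\exp((\log m)^{\Theta(1/\varepsilon)})$.*

*Proof.* Only the menu-size lower bound remains. If $N$ options always sufficed, Theorem 3 would give a learner with loss $2\varepsilon$ that uses $\mathrm{poly}(N,m,1/\varepsilon)$ samples. Apply Theorem 4 to this learner. ∎

Since $Rev^*\le1$, the same lower bound applies to multiplicative approximation. So Theorem 2 is tight in this range up to the factor $\log(1/\varepsilon)$ in its second exponent.

### 4.1 Key Ingredients in the Lower Bound

The hard instance has $\Theta(1/\varepsilon)$ price levels. Each buyer has a set of favorite products at his own level, and a sparse random set of *tempting* products at lower levels. Two facts drive the proof.

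First, a spread-out lottery reveals information. The names of a buyer's favorite products contain evaluations of secret polynomials. A lottery spread over $k$ of them identifies a polynomial of degree about $k$, and that polynomial indexes one of his tempting sets.

Second, this information defeats lotteries of somewhat larger spread. If a lower level is served by lotteries with spread below $k\sqrt{\log m}$, then most of these tempting sets contain the heavy part of one of them, and the buyer deviates.

So every well-served level needs its own scale of spread. This is the same recursion as in Algorithm 1. Beyond the last scale, the seller needs to know a table too large to be learned. The proofs are in Appendices B and C.

## 5 Hardness of Revenue Maximization

Algorithm 2 is not claimed to be efficient, and the computational obstacle is present even when $F$ is known. Let $W=\mathbb E[\max_i v_i]$.

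**Theorem 5.** *There is a constant $\varepsilon_1>0$ for which the following is NP-hard. Given an explicit finitely supported $F$ on $[0,1]^m$, with zero costs, distinguish the case that item pricing with some signaling scheme earns $W$ from the case that $Rev^*(F)\le W-\varepsilon_1$.*

The proof is in Appendix D.

## 6 Conclusion

Control over information changes the complexity of multi-product pricing with correlated values. Bounded menus become nearly optimal, and the sample complexity falls from exponential to quasi-polynomial, but no further. Two questions remain open: the joint dependence on $m$ and $\varepsilon$ when $\varepsilon<(\ln m)^{-1/3}$, and the best approximation ratio achievable in polynomial time.

# Appendix

Appendix A proves the menu-size bounds. Appendices B and C prove the upper and lower bounds on sample complexity. Appendix D proves hardness.

## A Menu Size with Persuasion

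**Lemma 2.** *Algorithm 1 outputs a design with revenue at least $\mathbb E[\tau_{\ell(s)}]-5L\xi$ and at most $N$ signals and options, where $\ln N\le2\,(6\xi^{-2}\ln(m+1))^L$. A variant has the same revenue guarantee with $N\le1+L(1+1/\xi)(e+e/\xi)^m$.*

*Proof.* **Step 1(b) is possible.** Average $k_\ell$ independent draws from $x_s$. By Hoeffding's inequality, each of the at most $N_\ell$ conditions fails with probability at most $2e^{-k_\ell\xi^2/2}\le1/(2N_\ell)$. So a valid choice exists. Taking the first valid choice in a fixed order makes it measurable. We discard new signals of probability zero.

**Revenue.** Let $\sigma=(\ell,\tilde x,\tilde p)$ be a new signal. Its posterior mean is $\nu=\mathbb E[\mu_s\mid\sigma]\in[-1,1]^m$. Let $(\ell',\tilde x',\tilde p')$ be a new signal with $\ell'<\ell$, and fix an old signal $s'$ that maps to it. Every $s$ that maps to $\sigma$ satisfies
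$$\langle\mu_s,\tilde x\rangle-\tilde p\ \ge\ \langle\mu_s,x_s\rangle-p_s-\xi\ \ge\ \langle\mu_s,x_{s'}\rangle-p_{s'}-\xi .$$
Average over these $s$. Since $\nu\in T_{\ell'}$, we get
$$\langle\nu,\tilde x\rangle-\tilde p\ \ge\ \langle\nu,x_{s'}\rangle-p_{s'}-\xi\ \ge\ \langle\nu,\tilde x'\rangle-\tilde p'-3\xi .$$
Similarly, $\langle\nu,\tilde x\rangle-\tilde p\ge-\xi$. After the discounts of step 3, the recipient of $\sigma$ strictly prefers his own option to the null option and to all options of lower levels.

If his option is offered, he therefore buys at level $\ell$ or above, and pays at least $\tau_\ell-\xi-4L\xi$. If it is not offered, that bound is negative and holds trivially. Buyers of level $0$ pay at least $0$.

**Size.** Put $h_\ell=\ln(4N_\ell)\ge1$, so that $k_\ell\le3h_\ell/\xi^2$. Level $\ell$ creates at most $(m+1)^{k_\ell}(1+1/\xi)$ signals. Hence
$$h_{\ell-1}\le h_\ell+k_\ell\ln(m+1)+\ln(2+1/\xi)\le6\xi^{-2}\ln(m+1)\,h_\ell .$$
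Since $h_L<2$, the first bound follows with $N=N_0$.

For the variant, obtain $\tilde x_s$ by rounding each coordinate of $x_s$ down to a multiple of $\xi/m$. This is accurate for every $\nu\in[-1,1]^m$, and it has at most $\binom{\lfloor m/\xi\rfloor+m}{m}\le(e+e/\xi)^m$ possible results. ∎

### A.1 Proof of Theorem 1

Take a design within $\varepsilon/3$ of optimal, with prices in $[0,1]$. Set $L=\lceil3/\varepsilon\rceil$, $\tau_\ell=\ell/L$ and $\ell(s)=\lfloor Lp_s\rfloor$. This is a layered plan with $\tau_{\ell(s)}\ge p_s-\varepsilon/3$. Apply Lemma 2 with $\xi=\varepsilon/(15L)$. ∎

### A.2 Proof of Theorem 2

The case $F=\delta_0$ is trivial, so scale values to make $\mathbb E[\max_i v_i]=1$. Then $Rev^*\le1$.

We also have $Rev^*\ge1/2$. This is due to Cai, Li and Wu (2025), and we include a short argument. Let $f_i$ be the probability that $i$ is the buyer's favorite, with ties broken by index, and let $W_i=\mathbb E[v_i\mathbf 1\{i\text{ is the favorite}\}]$. Put $G=\{i:2W_i\ge f_i\}$, so that $\sum_{i\in G}(2W_i-f_i)\ge1$. Tell the buyer his favorite if it lies in $G$. Otherwise send $i\in G$ with probability proportional to $2W_i-f_i$. Signal $i$ then has probability at most $2W_i$, so it gives product $i$ a posterior mean of at least $1/2$. At a uniform price of $1/2$, everyone buys.

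It now suffices to lose $8\varepsilon$ additively for $\varepsilon\le1/4$, and then rescale $\varepsilon$. Take a design with non-negative prices and revenue $R\ge Rev^*-\varepsilon$.

**Capping prices.** Let $P=1/\varepsilon$, and call $s$ *expensive* if $p_s>P$. Put $\theta=\mathbb E[(p_s/P-1)_+]\le\varepsilon$. With probability $1/(1+\theta)$, follow the old scheme. Otherwise, ignore $v$ and send a signal with density $(p_s/P-1)_+/\theta$ relative to the old law of $s$.

Let $\lambda_s=1/\max\{1,p_s/P\}$. The new law of $s$ has density $1/(\lambda_s(1+\theta))$ relative to the old one, and the new posterior mean is
$$\mu'_s=\lambda_s\mu_s+(1-\lambda_s)\,\mathbb E[v].$$
Set $p'_s=P-1$ for expensive $s$, and $p'_s=p_s$ otherwise. Writing $\mathbb E'$ for expectation under the new scheme, we have $\mathbb E'[p'_s]\ge\frac{1-\varepsilon}{1+\varepsilon}R\ge(1-2\varepsilon)R$.

Every signal $s$ weakly prefers $(x_s,p'_s)$ to every option $(x,p)$ of the old menu. For signals that are not expensive, nothing has changed. For expensive $s$, the bound $0\le\mathbb E[v_i]\le1$ gives
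$$\langle\mu'_s,x_s-x\rangle\ge\lambda_s(p_s-p)-1\ge p'_s-p .$$

**Forming levels.** Let $\tau_\ell=\varepsilon(1+\varepsilon)^{\ell-1}$ for $1\le\ell\le L$, where $L=O(\varepsilon^{-1}\log(1/\varepsilon))$ is the last index with $\tau_L\le P-1$. Let $\ell(s)$ be the largest $\ell$ with $\tau_\ell\le p'_s$. Since $p'_s\le P$, we have $\tau_{\ell(s)}\ge(1-2\varepsilon)p'_s-\varepsilon$. Expensive signals all have level $L$, so every option of a lower level belongs to the old menu.

By Jensen's inequality, $\mathbb E'\|\mu'_s\|_\infty\le1$. Move the signals with $\|\mu'_s\|_\infty>\varepsilon^{-2}$ to level $0$. They have probability at most $\varepsilon^2$, so this lowers $\mathbb E'[\tau_{\ell(s)}]$ by at most $P\varepsilon^2=\varepsilon$. Thus $\mathbb E'[\tau_{\ell(s)}]\ge R-6\varepsilon$.

After multiplying values, prices and thresholds by $\varepsilon^2$, we have a layered plan. Lemma 2 with $\xi=\varepsilon^3/(5L)$ loses a further $\varepsilon$ in the original units and gives the stated sizes. ∎

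## B Proof of Theorem 3

**Step 2 is possible.** The moment vectors attainable under $\widehat F$ form a polytope, since they are a linear image of a product of simplices. Each vertex is the unique maximizer of some linear function $\sum_s(\langle a_s,y_s\rangle+a_s^0w_s)$. The affine rule with these coefficients maximizes that function sample by sample, so it attains the vertex. Every point of the polytope is therefore attained by a finite mixture of affine rules.

**Uniform convergence.** Let $\alpha=\varepsilon^2/(32N)$. Intersections of $N$ halfspaces in $\mathbb R^m$ have VC dimension $O(Nm\log N)$ (Blumer et al., 1989). By the VC theorem, for the stated $n$ and with probability $1-\delta/2$, the distributions $F$ and $\widehat F$ differ by at most $\alpha/3$ on all such sets.

Each cell of an affine rule is an intersection of $N-1$ halfspaces, and $v_i=-1+\int_{-1}^1\mathbf 1\{v_i>t\}\,dt$. So for every mixture of affine rules, each coordinate of the moments differs by at most $\alpha$ between $F$ and $\widehat F$.

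In the comparison design $(\mathcal M^*,\pi^*)$, take prices in $[0,1]$ and merge signals that lead to the same option. Its penalty under $F$ is then zero, so $\Phi_F(\mathcal M^*,\pi^*)$ is its revenue. By Hoeffding's inequality, its moments are also $\alpha$-accurate with probability $1-\delta/2$.

**Conclusion.** Changing the moments by $\alpha$ changes $\Phi$ by at most $N\alpha+6N\alpha/\varepsilon\le\varepsilon/4$. The design $(\widehat{\mathcal M},\widehat\pi)$ from step 2 therefore satisfies
$$\Phi_F(\widehat{\mathcal M},\widehat\pi)\ge\Phi_{\widehat F}(\widehat{\mathcal M},\widehat\pi)-\tfrac\varepsilon4\ge\Phi_{\widehat F}(\mathcal M^*,\pi^*)-\tfrac\varepsilon4\ge\Phi_F(\mathcal M^*,\pi^*)-\tfrac\varepsilon2 .$$
By Lemma 1 with $\theta=\varepsilon/2$, the output earns at least $\Phi_F(\widehat{\mathcal M},\widehat\pi)-\varepsilon/2$. The last claim of the theorem follows by combining this with Theorem 1, each at accuracy $\varepsilon/2$. ∎

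## C Proof of Theorem 4

### C.1 The Random Instance

Let $\Lambda=\ln m$ and $\eta=1/100$. Set
$$D=\Big\lfloor\frac{\eta^2}{4\varepsilon}\Big\rfloor-1,\quad L=2(D+1),\quad\gamma=\frac1{2L},\quad\beta_\ell=\frac12+\ell\gamma,\quad\phi=\frac{\eta}{D+1}.$$
Then $D=\Theta(1/\varepsilon)$ and $\eta^2\gamma\ge\varepsilon$. Let $Q$ be the largest power of two not exceeding $m^{1/(D+4)}$. Put $K=\lfloor\sqrt Q\rfloor$, $b=\lceil\sqrt\Lambda\rceil$ and $k_d=b^d$.

The notation $o(1)$ refers to $\varepsilon_0\to0$, which forces $\Lambda\ge\varepsilon_0^{-3}\to\infty$. Since $D+4\le\Lambda^{1/3}$, we have $\ln Q\ge\Lambda^{2/3}-1$. It follows that
$$\Lambda,\quad L,\quad k_D,\quad\phi^{-16b}\quad\text{are all }Q^{o(1)}.\tag{1}$$

**Products.** Let $\mathbb F$ be the field with $Q$ elements. Fix $\mathcal E\subset\mathbb F$ of size $K$, and let $U=\mathcal E\times\mathbb F^{D+2}$. The products are the pairs $(\ell,u)\in[L]\times U$, and we call $\ell$ the level of the product. There are at most $m$ of them. Any remaining products have value zero for everyone.

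**Addresses.** Let $\mathcal Z_d$ be the set of polynomials over $\mathbb F$ of degree less than $k_d$. An *address* is a tuple $z\in\mathcal Z=\mathcal Z_0\times\dots\times\mathcal Z_D$. For $w\in\mathbb F^{\mathcal E}$, define
$$S(z,w)=\{(j,z_0(j),\dots,z_D(j),w_j):j\in\mathcal E\}\subset U.$$

**Tables.** Draw the following independently:

- for each $z_D\in\mathcal Z_D$, a uniform vector $w(z_D)\in\mathbb F^{\mathcal E}$;
- for each $0\le d\le D$ and $z_d\in\mathcal Z_d$, a set $A_d(z_d)\subseteq U$ containing each element independently with probability $\phi$.

Write $S_z=S(z,w(z_D))$ and $A_z=\bigcup_dA_d(z_d)$.

**Values.** The buyer's type $(\ell,z)$ is uniform on $[L]\times\mathcal Z$. His value for product $(\ell',u)$ is
$$\begin{cases}\beta_\ell&\text{if }\ell'=\ell\text{ and }u\in S_z,\\[2pt] \beta_{\ell'}-\eta\gamma+\frac\gamma2\mathbf 1\{u\in A_z\}&\text{if }\ell'<\ell,\\[2pt] 0&\text{otherwise.}\end{cases}$$
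Call $\{\ell\}\times S_z$ his *own* products. Every other outcome is worth at most $\beta_\ell-\gamma/2$ to him.

We show that any learner with $n\le Q^{k_D}/8$ samples fails with probability $1-o(1)$ over the tables and the samples. This proves the theorem, because $Q^{k_D}/8\ge\exp(\Lambda^{D/2})$ and we can then fix the tables by averaging.

Define $\kappa_d=4k_d$ for $1\le d\le D$, and $\kappa_{D+1}=K$. By (1), $\kappa_d\le K$ for all $d$.

**Lemma 3.** *With probability $1-o(1)$, both of the following hold.*

*(a) $Rev^*(F)=\mathbb E[\beta_\ell]$.*

*(b) For every $d\in[D]$ and every $J\subseteq U$ with $|J|\le2\kappa_d$, the fraction of $z_{d-1}\in\mathcal Z_{d-1}$ with $J\subseteq A_{d-1}(z_{d-1})$ lies in $(1\pm\frac1{20})\phi^{|J|}$.*

*Proof.* (a) The set $A_z$ is independent of $S_{z'}$ and contains each element independently with probability at most $\eta$. So $|A_z\cap S_{z'}|>2\eta K$ has probability at most $e^{-2\eta^2K}$. There are at most $Q^{4k_D}=\exp(Q^{o(1)})$ pairs $(z,z')$, so with probability $1-o(1)$ this happens for no pair.

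Now reveal the type fully. For each $(\ell',z')$, offer the uniform lottery on $\{\ell'\}\times S_{z'}$ at price $\beta_{\ell'}$. A type of level $\ell>\ell'$ values it at most $\beta_{\ell'}-\eta\gamma+\frac\gamma2\cdot2\eta=\beta_{\ell'}$. A type of level $\ell\le\ell'$ also values it at most $\beta_{\ell'}$. So no option gives positive utility, and every type pays his maximum value $\beta_\ell$.

(b) Write $k=k_{d-1}$, so that $|J|\le8bk$. By (1), the expected number of table entries containing $J$ is at least $Q^k\phi^{8bk}\ge Q^{k/2}\ge k\sqrt Q$. By the Chernoff bound, the claim fails for $J$ with probability at most $2\exp(-k\sqrt Q/1200)$. There are at most $(m+1)^{8bk}=\exp(kQ^{o(1)})$ sets $J$, so a union bound applies. ∎

### C.2 What the Learner's Menu Must Contain

For a lottery $y$, let $B_\ell(y)=\sum_{j\le\ell}\beta_j\,y(\{j\}\times U)$. Given a menu, call $J\subseteq U$ an *$\ell$-bargain* if some option $(y,p)$ satisfies
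$$p\le B_\ell(y)+4\eta\gamma\qquad\text{and}\qquad y(\{\ell\}\times J)\ge\tfrac14 .$$
Call a subset of $U$ *$(\ell,d)$-rich* if it contains an $\ell$-bargain of size at most $\kappa_d$. These notions depend only on the menu. Put $\chi=2Q^{-1/4}/\phi$.

**Lemma 4.** *Fix a menu, $\ell\in[L]$ and $d\in[D+1]$. Suppose that $S(z,w)$ is $(\ell,d)$-rich for more than a $Q^{-1/4}$ fraction of the pairs $(z,w)\in\mathcal Z\times\mathbb F^{\mathcal E}$. Let $A$ be a random set with $\Pr[J\subseteq A]\in(1\pm\zeta)\phi^{|J|}$ whenever $|J|\le2\kappa_d$, where $0\le\zeta<1$. Then $A$ is $(\ell,d)$-rich with probability at least $1-3\zeta-\chi$.*

*Proof.* For each pair $a=(z,w)$ with $S(a)$ rich, fix a bargain $J_a\subseteq S(a)$ of size at most $\kappa_d$. Let $a,a'$ be independent and uniform among these pairs, and define
$$X=\mathbb E_a\big[\phi^{-|J_a|}\mathbf 1\{J_a\subseteq A\}\big].$$
Then $\mathbb E X\ge1-\zeta$ and $\mathbb E X^2\le(1+\zeta)\,\mathbb E_{a,a'}\,\phi^{-|J_a\cap J_{a'}|}$. Moreover,
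$$\phi^{-|J_a\cap J_{a'}|}\le(1+1/\phi)^{|J_a\cap S(a')|}=1+\sum_{\emptyset\ne J\subseteq J_a}\phi^{-|J|}\mathbf 1\{J\subseteq S(a')\}.$$
The event $J\subseteq S(z,w)$ fixes $|J|$ coordinates of $w$. So $\Pr_{a'}[J\subseteq S(a')]\le Q^{1/4}Q^{-|J|}$, and
$$\mathbb E_{a,a'}\,\phi^{-|J_a\cap J_{a'}|}\le1+Q^{1/4}\Big[\Big(1+\frac1{\phi Q}\Big)^K-1\Big]\le1+\chi .$$
By Cauchy–Schwarz, $\Pr[X>0]\ge(\mathbb EX)^2/\mathbb EX^2\ge1-3\zeta-\chi$. If $X>0$, then $A$ is rich. ∎

**Lemma 5.** *With probability $1-o(1)$, the learner's menu has the following property. For every $\ell\in[L]$ and $d\in[D+1]$, at least one of these holds:*

*(i) $S_z$ is $(\ell,d)$-rich for fewer than $1/4$ of the addresses $z$;*

*(ii) $A_{d-1}(z_{d-1})$ is $(\ell,d)$-rich for more than $3/4$ of the $z_{d-1}\in\mathcal Z_{d-1}$.*

*Proof.* Call $z_D$ *seen* if it occurs in a sampled type. At most $1/8$ of $\mathcal Z_D$ is seen. Condition on the learner's coins, the sampled types, the tables $A_0,\dots,A_{D-1}$, and the entries $w(z_D),A_D(z_D)$ for seen $z_D$. This determines the menu, and the unseen entries keep their original law. We may assume Lemma 3(b), which depends only on the conditioned tables. Fix $(\ell,d)$.

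Suppose first that $S(z,w)$ is rich for at most a $Q^{-1/4}$ fraction of pairs. The expected fraction of addresses $z$ with $z_D$ unseen and $S_z$ rich is then at most $Q^{-1/4}$. By Markov's inequality, (i) fails with probability at most $8Q^{-1/4}$.

Otherwise Lemma 4 applies. If $d\le D$, take $A=A_{d-1}(z_{d-1})$ with $z_{d-1}$ uniform, and $\zeta=1/20$. This gives (ii), since $3/20+\chi<1/4$. If $d=D+1$, apply the lemma with $\zeta=0$ to each unseen $A_D(z_D)$. The expected fraction of $z_D$ that are unseen and have $A_D(z_D)$ not rich is at most $\chi$. So (ii) fails with probability at most $8\chi$.

By (1), these failure probabilities sum to $o(1)$ over the $L(D+1)$ pairs $(\ell,d)$. ∎

### C.3 No Such Menu Is Nearly Optimal

Fix tables satisfying Lemma 3(a) and a menu with the property in Lemma 5. Suppose, for a contradiction, that some signaling scheme earns at least $\mathbb E[\beta_\ell]-\eta^2\gamma$ with this menu.

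**Good signals.** Given $s$, draw an outcome $I$ from $x_s$, independently of the type. The loss at $s$ splits into two non-negative terms, waste and rent:
$$\mathbb E[\beta_\ell\mid s]-p_s=\mathbb E[\beta_\ell-v_I\mid s]+\big(\langle\mu_s,x_s\rangle-p_s\big).$$
Call $s$ *good* if its loss is at most $\eta\gamma$. By Markov's inequality, $s$ is good with probability at least $1-\eta$.

Fix a good $s$. Then $\Pr[I\text{ is not own}\mid s]\le2\eta$. Let $P_j=\Pr[\ell=j\mid s]$ and $X_j=x_s(\{j\}\times U)$, so that $\sum_jP_jX_j\ge1-2\eta$. Let $\ell(s)$ maximize $P_j$. Then $P_{\ell(s)}\ge1-2\eta$, and hence $X_{\ell(s)}\ge1-4\eta$.

A buyer wastes at least $1/2$ on any product above his level. Therefore
$$\sum_{j>\ell(s)}X_j\le3\eta\gamma\qquad\text{and}\qquad\sum_{j<\ell(s)}P_j\le3\eta\gamma.\tag{2}$$
A product of level $j$ is worth $\beta_j$ if it is own, and at most $\beta_j+\gamma/2$ otherwise. Together with (2) and individual rationality, this gives
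$$p_s\le\mathbb E[v_I\mid s]\le B_{\ell(s)}(x_s)+4\eta\gamma.\tag{3}$$

Say that type $(\ell,z)$ is *matched* to $s$ if $s$ is good and $x_s(\{\ell\}\times S_z)\ge7/8$. This forces $\ell=\ell(s)$. By Markov's inequality, every good $s$ satisfies
$$\Pr[\text{matched}\mid s]\ge1-16\eta.\tag{4}$$

**Depth.** For good $s$ and $d\in[D]$, let $H_d=\{u:x_s(\ell(s),u)\ge1/(4k_d)\}$, so that $|H_d|\le\kappa_d$. The *depth* $d(s)$ is the smallest $d\in[D]$ with $x_s(\{\ell(s)\}\times H_d)\ge1/2$. If there is no such $d$, set $d(s)=D+1$.

**Claim 1.** *If $(\ell,z)$ is matched to $s$ and $d(s)\le d$, then $S_z$ is $(\ell,d)$-rich.*

*Proof.* If $d(s)\le D$, take $J=S_z\cap H_{d(s)}$, which has mass at least $1/2-1/8$. Otherwise take $J=S_z$. By (3), the option $(x_s,p_s)$ shows that $J$ is an $\ell$-bargain. ∎

**Claim 2.** *If $d(s)\ge d\ge1$, then all types matched to $s$ have the same $z_{d-1}$.*

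*Proof.* For two matched addresses $z,z'$, the set $S_z\cap S_{z'}$ has mass at least $3/4$ at level $\ell(s)$. If $d=1$, this set is non-empty, so the constants $z_0$ and $z'_0$ agree.

If $d\ge2$, then $H_{d-1}$ has mass less than $1/2$. So more than $1/4$ of the mass lies on common elements that each have mass below $1/(4k_{d-1})$. There are thus more than $k_{d-1}$ common elements, and they have distinct first coordinates. The polynomials $z_{d-1}$ and $z'_{d-1}$ agree at all these points and have degree less than $k_{d-1}$, so they are equal. ∎

**Claim 3.** *If $(\ell,z)$ is matched to $s$, $d(s)\ge d$ and $\ell'<\ell$, then $A_{d-1}(z_{d-1})$ is not $(\ell',d)$-rich.*

*Proof.* Suppose it contains an $\ell'$-bargain $J$, witnessed by $(y,p)$. Every type of level at least $\ell$ values $y$ at $B_{\ell'}(y)-\eta\gamma$ or more. By Claim 2, the tempting set of every type matched to $s$ contains $J$, so each such type values $y$ at least $\gamma/8$ above this bound. All other values are non-negative, and $B_{\ell'}(y)\le1$. By (2) and (4), the recipient of $s$ gets utility from $(y,p)$ of at least
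$$B_{\ell'}(y)-4\eta\gamma+(1-16\eta)\frac\gamma8-p\ \ge\ \gamma\Big(\frac18-10\eta\Big)\ >\ \eta\gamma .$$
This exceeds his rent, contradicting his choice of $(x_s,p_s)$. ∎

**Conclusion.** The buyer is unmatched with probability at most $17\eta<1/4$. So at more than $L/2=D+1$ levels he is matched with conditional probability at least $1/2$. For each such level, take a median of $d(s)$ conditional on that level and on being matched. There are only $D+1$ depths, so two levels $\ell'<\ell$ have the same median $d$.

At level $\ell'$, with probability at least $1/4$ the buyer is matched to a signal of depth at most $d$. By Claim 1, alternative (i) of Lemma 5 fails for $(\ell',d)$.

At level $\ell$, with probability at least $1/4$ he is matched to a signal of depth at least $d$. By Claim 3, alternative (ii) also fails for $(\ell',d)$.

This is a contradiction. Hence every signaling scheme loses more than $\eta^2\gamma\ge\varepsilon$. ∎

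## D Proof of Theorem 5

Consider 3CNF formulas in which each clause has three distinct variables and each variable occurs in exactly five clauses. Feige (1998) shows that, for some constant $\varepsilon_2>0$, it is NP-hard to distinguish satisfiable formulas from those in which every assignment violates an $\varepsilon_2$ fraction of the clauses.

For each literal $\lambda$, create a basic product $b_\lambda$ and a premium product $h_\lambda$. Let $F$ be uniform over the following types, where unlisted values are zero.

- A *clause type* values $b_\lambda$ at $1/2$ for each literal $\lambda$ in the clause.
- A *literal type* $\lambda$ values $h_\lambda$ at $1$, $b_\lambda$ at $3/4$, and all other basic products at $1/2$.
- A *variable type*, with literals $\lambda,\bar\lambda$, values $h_\lambda,h_{\bar\lambda}$ at $1$, $b_\lambda,b_{\bar\lambda}$ at $1/4$, and all other basic products at $1/2$.

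**Completeness.** Given a satisfying assignment, sell all premium products at $1$ and the basic products of true literals at $1/2$. Pool each variable type with the type of its true literal, and reveal all other types. No offered product gives positive utility, and every buyer pays his maximum value. The revenue is $W$.

**Soundness.** Suppose a design earns at least $W-\varepsilon_1$. Call $s$ *good* if $\mathbb E[\max_i v_i\mid s]-p_s\le10^{-5}$. Say a type is *matched* to a good $s$ if $x_s$ puts mass at least $0.99$ on his most valued products. Any other outcome wastes at least $1/4$. So $\Pr[\text{matched}\mid s]\ge0.996$ for good $s$, and the buyer is unmatched with probability $O(\varepsilon_1)$ overall. Call a type *served* if it is matched with probability at least $0.9$. All but an $O(\varepsilon_1)$ fraction of types are served.

Let $\Sigma_\lambda$ be the set of good signals with $x_s(h_\lambda)\ge0.99$. Declare $\lambda$ true if its variable type receives a signal in $\Sigma_\lambda$ with probability greater than $1/2$. Opposite literals are never both true, so this extends to an assignment.

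Consider a served clause whose three literal types are served. The clause type is matched to some signal, with option $(y,p)$. Only clause types can be matched to that signal, so $p\le0.504$. Some literal $\lambda$ of the clause has $y(b_\lambda)\ge0.33$, and $y(b_{\bar\lambda})\le0.01$.

Suppose $\lambda$ was not declared true. Its literal type receives a signal in $\Sigma_\lambda$ with probability at least $0.9$, and its variable type with probability at most $0.5$. These are the only types that can be matched to such a signal. They value $y$ at least $0.495+y(b_\lambda)/4$ and $0.4925-y(b_\lambda)/4$, respectively. Conditional on $s\in\Sigma_\lambda$, the expected utility of $(y,p)$ is therefore at least
$$0.996\Big(0.4925+\frac{0.9-0.5}{0.9+0.5}\cdot\frac{0.33}4\Big)-0.504>0.009 .$$
This exceeds the rent of every good signal, a contradiction. So the clause is satisfied.

Each literal occurs in at most five clauses, and clause types make up a constant fraction of all types. Hence all but an $O(\varepsilon_1)$ fraction of the clauses are satisfied. Taking $\varepsilon_1$ to be a small enough multiple of $\varepsilon_2$ completes the proof. ∎
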